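\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exact solution and universal limit laws of the $c$-record process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $c$-record model of avalanches, an entry of an independent and identically distributed sequence is a record if it exceeds the previous record minus $c$. For exponential entries and $c>1$, the mean of the number $M_N$ of records up to step $N$ is known to grow with an exponent that varies continuously with $c$. We solve the model for every continuous distribution $F$: the generating function of $M_N$ is the inverse of a hard-rod partition function at negative fugacity. We then derive the limit laws of $M_N$, which are governed by the single number $\kappa=\lim\ln\{[1-F(x-c)]/[1-F(x)]\}$. The law is Gaussian for $\kappa<1$. For $\kappa>1$ it is Mittag-Leffler, with index $\lambda$ given by $1-\lambda=e^{-\kappa\lambda}$. At $\kappa=1$ we find a continuous family of Bessel first-passage laws. The stationary avalanche size distribution is regularly varying with index $-1-\lambda$, $0<\lambda<1$, if and only if $\kappa$ exists and satisfies the same equation. Its amplitude and that of $\av{M_N}$ obey an explicit universal relation. Finally, $\av{M_N}$ grows linearly if and only if $\int dF(x)/[1-F(x-c)]<\infty$, a condition that fails for some faster than exponential tails.
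\end{abstract}

\maketitle

\section{Introduction}

Records are used to describe climate series, biological adaptation and the intermittent motion of pinned objects~\cite{GMS}. The reference case is a sequence $x_1,x_2,\dots$ of independent and identically distributed (I.I.D.) variables with a continuous distribution function $F$. The number $M_N$ of records among the first $N$ entries is then asymptotically Gaussian, with mean and variance $\ln N$, whatever $F$ is.

This universality is lost when an entry only has to exceed the previous record minus a constant $c>0$. The rule is the negative-$\delta$ version of the $\delta$-exceedance records of Ref.~\cite{Bala}. Park, Szendro, Neidhart and Krug met it in the study of adaptive walks~\cite{PSNK,PK}. They found a transition at $c=1$ for the density $f(x)=e^{-x}$, and argued from a mean-field approximation that only the tail of $f$ matters.

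Schimmenti, Majumdar and Rosso~\cite{SMR} proposed this \emph{$c$-record process} as a model of depinning, in which the age $n$ of a record is the size of an avalanche. For $f(x)=e^{-x}$ they obtained $\av{M_N}\simeq \ln N/(1-c)$ for $c<1$ and $\av{M_N}\simeq\ln^2N$ for $c=1$. Their main result is that, for $c>1$, the ages have a stationary distribution $\pi(n)$ and
\begin{equation}
\av{M_N}\propto N^{\lambda},\qquad \pi(n)\propto n^{-1-\lambda},\qquad 1-\lambda=e^{-c\lambda}.
\label{old}
\end{equation}
They solved the equation for the generating function of $M_N$ in two cases, the exponential distribution and the uniform one with $c\ge1/2$, and extracted the mean. Three questions remain.
\begin{itemize}
\item Can the model be solved for an arbitrary $F$?
\item How is $M_N$ distributed in each phase and at the transition?
\item Exactly which distributions share the avalanche exponent in Eq.~(\ref{old})?
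\end{itemize}
We address all three here. Central limit theorems are known for $\delta$-records~\cite{GLS}, but their threshold follows the running maximum and never decreases, so those results do not apply to the present process.

Several ingredients are classical. The inversion that leads to hard rods is the one of Carlitz, Scoville and Vaughan~\cite{CSV}, also familiar from heaps of pieces~\cite{Viennot}. The passage from exponential moments at a geometric time to a Mittag-Leffler law follows Darling and Kac~\cite{DK}. Bessel limits of chains with a drift of order $1/y$ go back to Lamperti~\cite{Lamperti}. Constants related to our infinite product occur for exponential functionals of L\'evy processes~\cite{Patie}.

Section~\ref{sec:summary} defines the model and states the results. Section~\ref{sec:exact} gives the exact solution. Sections~\ref{sec:super} and~\ref{sec:sub} derive the limit laws, Sec.~\ref{sec:examples} treats particular distributions, and Sec.~\ref{sec:concl} concludes. The longer estimates are in Appendices~\ref{app:ratio}--\ref{app:crit}.

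\section{The model and a summary of the results}
\label{sec:summary}

\noindent{\bf The model.} The entries are positive, with a continuous distribution function $F=1-\bar F$. The first entry is a record. After a record of value $R$, the next record is the first later entry that exceeds $R-c$. The number of steps between the two is the age of the earlier one. The process is \emph{stationary} if the Markov chain of record values has an invariant probability law, and $\pi(n)$ is then the age distribution under that law.

We write $A\simeq B$ for $A/B\to1$. A function $U$ is regularly varying with index $\rho$ if $U(bx)/U(x)\to b^\rho$ as $x\to\infty$, for every $b>0$. The letter $C$ denotes constants that may change from line to line.

Let $\Lambda=-\ln\bar F$ and $X(y)=\min\{x\ge0:\Lambda(x)=y\}$. The variables $y_i=\Lambda(x_i)$ are exponential with mean $1$. Almost surely, a record $y$ is broken by the first later entry above
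\begin{equation}
\varphi(y)=\Lambda(X(y)-c)\equiv y-d(y).
\end{equation}
The function $\varphi$ is nondecreasing and $0\le\varphi(y)\le y$. Every $c$-record process is therefore an exponential one with a level-dependent offset $d(y)$. The control parameter, when it exists, is
\begin{equation}
\kappa=\lim_{y\to\infty}d(y)=\lim_{x\uparrow x_{\max}}\ln\frac{\bar F(x-c)}{\bar F(x)}\in[0,\infty],
\end{equation}
where $x_{\max}\le\infty$ is the upper end of the support. The two limits are equivalent because $\varphi(y)\le\Lambda(x-c)\le\varphi(y+0)$ whenever $\Lambda(x)=y$.

For $\kappa\ge1$, let $\lambda=\lambda(\kappa)$ be the unique real root of
\begin{equation}
\int_0^\kappa e^{-\lambda r}dr=1.
\label{lambda}
\end{equation}
Thus $\lambda(1)=0$, $\lambda(\infty)=1$, and in between $0<\lambda<1$ with $1-\lambda=e^{-\kappa\lambda}$. The non-universal information is carried by the functions $a$ and $m$ defined by
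\begin{equation}
a(y)=1+\int_{\varphi(y)}^y a(u)\,du,\qquad m(y)=\int_0^y a(u)\,du .
\label{a}
\end{equation}

\medskip
\noindent{\bf Exact solution.} For every $F$, $0<z<1$ and $|s|\le1$, with $\epsilon=(1-z)/z$ and $M_0=0$,
\begin{equation}
\sum_{N\ge0}z^N\av{s^{M_N}}=\frac1{\sum_{j\ge0}(-s)^jZ_j(\epsilon)},\qquad
Z_j(\epsilon)=\int_{x_{i+1}\le x_i-c}\ \prod_{i=1}^j\frac{dF(x_i)}{\epsilon+\bar F(x_i-c)},
\label{exact}
\end{equation}
where $Z_0=1$. Here $Z_j$ is the partition function of $j$ hard rods of length $c$ in an external potential.

\medskip
\noindent{\bf Limit laws.} The limits in items 1--3 hold in distribution and for all moments.

\begin{enumerate}
\item If $\kappa<1$, the standardized $M_N$ is asymptotically Gaussian, with
\begin{equation}
\av{M_N}=m(\ln N)+O(1)\simeq\frac{\ln N}{1-\kappa},\qquad {\rm Var}\,M_N\simeq\frac{\ln N}{(1-\kappa)^3}.
\label{gauss}
\end{equation}

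\item Let $\kappa=1$ and $y[1-d(y)]\to(\nu-1)/2$ for some real $\nu$. If $\nu>0$, then $M_N/\ln^2N$ converges to a variable $\mathcal T_\nu$ of mean $1/\nu$, with
\begin{equation}
\av{e^{-\theta\mathcal T_\nu}}=\Bigg[\sum_{k\ge0}\frac{\Gamma(\nu/2)\,(\theta/2)^k}{k!\,\Gamma(k+\nu/2)}\Bigg]^{-1}.
\label{bessel}
\end{equation}
This is the law of the time taken by a Bessel process of dimension $\nu$ to go from $0$ to $1$~\cite{Kent}. If $\nu\le0$, then $M_N/\av{M_N}$ converges to an exponential variable, and $\av{M_N}$ is regularly varying in $\ln N$ with index $2-\nu$.

\item If $1<\kappa\le\infty$, then $a(\ln N)$ is regularly varying in $N$ with index $\lambda$, and for all integers $k\ge1$
\begin{equation}
\av{M_N^k}\simeq\frac{k!}{\Gamma(1+k\lambda)}\,\big[\Omega(\kappa)\,a(\ln N)\big]^k .
\label{ML}
\end{equation}
So $M_N/[\Omega\,a(\ln N)]$ converges to the Mittag-Leffler law of index $\lambda$, which is the constant $1$ when $\kappa=\infty$. Here $\Omega(\infty)=1$, and for finite $\kappa$
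\begin{equation}
\Omega(\kappa)=\frac{\pi}{\sin\pi\lambda}\,\frac{B(0)}{B(\lambda)},\qquad
B(p)=\big(p+e^{-\kappa(p+1)}\big)\prod_{j\ge1}\Big(1+\frac{e^{-\kappa(p+j+1)}}{p+j}\Big).
\label{Omega}
\end{equation}

\item Let $0<\lambda<1$. The process is stationary with $\pi(n)$ regularly varying of index $-1-\lambda$ \emph{if and only if} $\kappa$ exists and equals $-\ln(1-\lambda)/\lambda$. In that case
\begin{equation}
\lim_{N\to\infty}N\,\pi(N)\,\av{M_N}=\frac{\lambda(1-\lambda)\,\Omega(\kappa)}{1-\kappa(1-\lambda)} .
\label{universal}
\end{equation}

\item For every $F$, the limit $A_1=\lim\av{M_N}/N$ exists. It is positive \emph{if and only if}
\begin{equation}
J=\int\frac{dF(x)}{\bar F(x-c)}=\int_0^\infty e^{-d(y)}dy<\infty,
\label{J}
\end{equation}
and then $A_1=\sum_{j\ge1}(-1)^{j-1}jZ_j(0)$.
\end{enumerate}

For $f(x)=e^{-x}$ one has $\kappa=c$, and $\nu=1$ at $c=1$. The leading asymptotics of Ref.~\cite{SMR} are recovered from the first moment and from item 4. Equation~(\ref{ML}) shows that the mean does not describe a single sample in the power-law phase, since the fluctuations are of the same order.

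Equation~(\ref{universal}) also measures the clustering of avalanches. For independent ages with the same law, renewal theory would give $\sin(\pi\lambda)/\pi$, which vanishes at the transition. The actual value diverges there as $2/\lambda$.

Items 1 and 5 correct two statements in the literature. A faster than exponential tail does not always give linear growth~\cite{PSNK,SMR}, and a slower than exponential tail does not always give $\av{M_N}=\ln N+O(1)$~\cite{SMR}. Counterexamples are given in Sec.~\ref{sec:other}.

\section{Exact solution and equations for the observables}
\label{sec:exact}

\subsection{The number of records}

Give each entry a weight $z$ and cut the sequence just before each record. A block made of a record of value $y$ and any number of non-records has weight
\begin{equation}
w(y)=\frac{ze^{-y}}{1-z(1-e^{-\varphi(y)})}=\frac{e^{-y}}{\epsilon+e^{-\varphi(y)}} .
\end{equation}
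Call a link $(y_i,y_{i+1})$ \emph{allowed} if $y_{i+1}>\varphi(y_i)$, and \emph{forbidden} otherwise. The left side of Eq.~(\ref{exact}) is $\sum_Ms^MI_M$, where $I_M$ is the integral of $\prod_iw(y_i)$ over the $M$-tuples with all links allowed. Similarly, $Z_j$ is the integral over the $j$-tuples with all links forbidden. The latter tuples are ordered, so $Z_j\le Z_1^j/j!$.

Fix $M\ge1$. Let $U_j$ be the weight of the $M$-tuples whose first $j-1$ links are forbidden and whose other links are allowed, and set $U_0=U_{M+1}=0$. In the product $Z_jI_{M-j}$ the $j$-th link is free, so $Z_jI_{M-j}=U_j+U_{j+1}$. The sum $\sum_{j=0}^M(-1)^jZ_jI_{M-j}$ therefore telescopes to zero. This proves Eq.~(\ref{exact}). At $c=0$ one has $Z_j=[-\ln(1-z)]^j/j!$, and the classical result $(1-z)^{-s}$ follows.

Let $\Xi(y;s)$ be the sum $\sum_j(-s)^jZ_j$ with all variables restricted to $[0,y]$. Fixing the largest variable gives
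\begin{equation}
\Xi(y;s)=1-s\int_0^yw(u)\,\Xi(\varphi(u);s)\,du .
\end{equation}
At $s=1$ the solution is $(\epsilon+e^{-y})/(1+\epsilon)$. The ratio $D(y)=\Xi(y;s)/\Xi(y;1)$ is entire in $s$ and satisfies
\begin{equation}
D'(y)=h(y)\,[D(y)-sD(\varphi(y))],\qquad D(0)=1,\qquad h(y)=\frac1{1+\epsilon e^y}.
\label{D}
\end{equation}
It has two interpretations:
\begin{equation}
(1-z)\sum_Nz^N\av{s^{M_N}}=\frac1{D(\infty)}\quad(\epsilon>0),\qquad
\av{s^{K(y)}}=\frac1{D(y)}\quad(\epsilon=0).
\label{two}
\end{equation}
The first is Eq.~(\ref{exact}), and describes $M_N$ at an independent geometric time. In the second, $K(y)$ is the number of records strictly before the first entry above $y$. It follows from the same block decomposition with $z=1$: all blocks lie in $[0,y]$, and the final entry contributes $e^{-y}$.

\subsection{Moments}

Write $D=\sum_k(1-s)^kD_k$, with $D_0=1$. For $k\ge1$, Eq.~(\ref{D}) gives $D_k(0)=0$ and
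\begin{equation}
D_k'(y)=h(y)\Big[D_{k-1}(\varphi(y))+\int_{\varphi(y)}^yD_k'(u)\,du\Big].
\label{Dk}
\end{equation}
In particular $D_1=m=\av{K}$ when $\epsilon=0$. We use the notation $\cL g(y)=g(y)-\int_{\varphi(y)}^yg$, so that $\cL a=1$.

These Volterra equations obey a \emph{comparison principle}. Suppose that a locally bounded $g$ satisfies $g(y)\le h(y)\int_{\varphi(y)}^yg$ for $y\ge y_0$, and that $g\le0$ at the points below $y_0$ that enter these integrals. Then $g\le0$ for $y\ge y_0$, by Gronwall's inequality for the positive part of $g$. In particular, a larger source gives a larger solution. It follows that each $D_k$ is nonnegative and nondecreasing, and that $D_k\le D_{k-1}D_1$.

Let $M$ be either of the two variables in Eq.~(\ref{two}). Expanding $1/D$ around $s=1$ shows that $\av{\binom Mk}$ is a fixed linear combination of products $D_{k_1}D_{k_2}\cdots$ with $\sum_ik_i=k$, in which $D_1^k$ has coefficient $1$. Since $D_k\le D_1^{k-2}D_2\le D_1^k$ for $k\ge2$, we obtain
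\begin{align}
&\av{M^k}\le C_k(1+D_1)^k\quad\text{always},\label{mombound}\\
&\av{M^k}\simeq k!\,D_1^k\quad\text{if } D_1\to\infty\text{ and }D_2/D_1^2\to0 .\label{expcrit}
\end{align}

\subsection{Record values and ages}

In the variable $y$ the record values obey $Y_{k+1}=\varphi(Y_k)+E_k$, with independent unit exponentials $E_k$. For $f(x)=e^{-x}$ this is Lindley's recursion for a queue~\cite{Lindley}.

If $\kappa>1$, the drift $1-d(y)$ is below a negative constant outside some interval $[0,y_0]$, which we choose with $\varphi(y_0)<y_0$. From any point of this interval, the transition density is at least $e^{-y}$ on $y>\varphi(y_0)$. These are the drift and minorization conditions of Foster's criterion for an aperiodic chain~\cite{MT}. The law of $Y_k$ therefore converges in total variation to a unique invariant law.

For any $F$, let $Y$ have an invariant law and put $W=\varphi(Y)$. The density of $Y$ is $q(y)=e^{-y}\av{e^W1_{W<y}}$, so $e^yq(y)$ is nondecreasing and eventually positive. The same expression equals $\Prob[W<y<W+E]$, and $W+E$ has the law of $Y$. Hence
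\begin{equation}
q(y)=\Prob[Y>y]-\Prob[W\ge y]=\int_{u>y,\ \varphi(u)<y}q(u)\,du .
\label{q}
\end{equation}
Given $Y$, the age is geometric, so
\begin{equation}
\pi(n)=\int_0^\infty q(y)\,e^{-\varphi(y)}\big(1-e^{-\varphi(y)}\big)^{n-1}dy .
\label{pi}
\end{equation}

Appendix~\ref{app:ratio} proves that, as $y\to\infty$ and locally uniformly in $t$,
\begin{equation}
a(y)\to\infty,\quad\frac{a(y+t)}{a(y)}\to e^{\lambda t}\quad(1\le\kappa\le\infty),\qquad
\frac{q(y+t)}{q(y)}\to e^{-\lambda t}\quad(1<\kappa<\infty).
\label{ratio}
\end{equation}
No rate of convergence of $d(y)$ is needed. Iterating in unit steps gives, for every $\eta>0$ and all $y,\,y+t\ge0$,
\begin{equation}
a(y+t)\le C_\eta\,e^{\lambda t+\eta|t|}\,a(y).
\label{potter}
\end{equation}
It also follows that $m(y+t)/m(y)\to e^{\lambda t}$, and that $m\simeq a/\lambda$ when $\lambda>0$.

\section{The stationary phase $\kappa>1$}
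\label{sec:super}

\subsection{Number of records}

Let $L=\ln(1/\epsilon)$, $a_\epsilon=D_1'$ and $\mu=D_1(\infty)$. By comparison $a_\epsilon\le a$. Moreover $D_1'\le h\,(1+D_1)$, and $\int_{L-\tau}^\infty h=\ln(1+e^\tau)$. Taking $\tau=0$, we obtain for every $F$
\begin{equation}
1+\mu\le2\,[1+m(L)],\qquad a_\epsilon(L+t)\le2e^{-t}\,[1+m(L)].
\label{mubound}
\end{equation}

Now let $1<\kappa\le\infty$ and $\epsilon\to0$. Appendix~\ref{app:scaling} shows that $a_\epsilon(L+t)/a(L)$ converges pointwise to a function $\alpha(t)$ that solves
\begin{equation}
(1+e^t)\,\alpha(t)=\int_{t-\kappa}^t\alpha(u)\,du
\label{alpha}
\end{equation}
and has total integral $\Omega(\kappa)$. The convergence is dominated, by Eq.~(\ref{potter}) for $t<0$ and by Eq.~(\ref{mubound}) for $t>0$. Therefore
\begin{equation}
\mu\simeq\Omega(\kappa)\,a(L).
\end{equation}

We next bound $D_2$. Its source $D_1(\varphi(y))$ is at most $m(L-\tau)+\mu\,1_{y>L-\tau}$. A unit source produces the total $\mu$. The source $1_{y>L-\tau}$ produces a solution $G$ with $G(L-\tau)=0$ and $G'\le h(1+G)$, so that $G(\infty)\le e^\tau$. Thus
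\begin{equation}
\frac{D_2(\infty)}{\mu^2}\le\frac{m(L-\tau)+e^\tau}{\mu}\longrightarrow\frac{e^{-\lambda\tau}}{\lambda\,\Omega(\kappa)} .
\end{equation}
Since $\tau$ is arbitrary, Eq.~(\ref{expcrit}) applies and gives
\begin{equation}
(1-z)\sum_Nz^N\av{M_N^k}\simeq k!\,[\Omega(\kappa)\,a(L)]^k .
\end{equation}
By Eq.~(\ref{ratio}), the right side is regularly varying in $1/(1-z)$ with index $k\lambda$.

Karamata's Tauberian theorem~\cite{Feller} states that if $u_N$ is nondecreasing and $(1-z)\sum z^Nu_N\simeq U(1/(1-z))$, with $U$ regularly varying of index $\rho\ge0$, then $u_N\simeq U(N)/\Gamma(1+\rho)$. This gives Eq.~(\ref{ML}). The moments $k!/\Gamma(1+k\lambda)$ determine the Mittag-Leffler law, so item 3 is proved.

\subsection{Avalanche sizes and the amplitude relation}

Let $1<\kappa<\infty$, and put $y=\ln n+t$ in Eq.~(\ref{pi}). With $d=d(\ln n+t)$,
\begin{equation}
\frac{n\,\pi(n)}{q(\ln n)}=\int_{-\ln n}^\infty\frac{q(\ln n+t)}{q(\ln n)}\,e^{d-t}\Big(1-\frac{e^{d-t}}n\Big)^{n-1}dt .
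\end{equation}
The ratio of densities is at most $e^{-t}$ for $t<0$, because $e^yq$ is nondecreasing. It is bounded for $t>0$ by Eq.~(\ref{ratio}). The rest of the integrand is at most $Ce^{-t}\exp(-e^{-t}/2)$, because $d$ is bounded. By dominated convergence the integral tends to $e^{-\kappa\lambda}\Gamma(1+\lambda)$, so
\begin{equation}
\pi(n)\simeq(1-\lambda)\,\Gamma(1+\lambda)\,\frac{q(\ln n)}n .
\label{pitail}
\end{equation}
This is regularly varying with index $-1-\lambda$.

The functions $a$ and $q$ depend on $F$, but the limit of their product depends only on $\kappa$. To see this, multiply Eq.~(\ref{q}) by a locally bounded $g$, integrate over $[0,y]$, and exchange the integrals. The result is
\begin{equation}
\int_0^yq(u)\,\cL g(u)\,du=\iint_{\varphi(u)<v<y<u}g(v)\,q(u)\,du\,dv .
\end{equation}
Suppose that $g(y+t)/g(y)\to e^{\lambda t}$ locally uniformly. Then Eq.~(\ref{ratio}) evaluates the right side, and with $r=u-v$ we find
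\begin{equation}
\int_0^yq\,\cL g\simeq g(y)\,q(y)\int_0^\kappa re^{-\lambda r}dr=g(y)\,q(y)\,\frac{1-\kappa(1-\lambda)}\lambda .
\label{pair}
\end{equation}
For $g=a$ the left side tends to $1$, so
\begin{equation}
a(y)\,q(y)\to\frac\lambda{1-\kappa(1-\lambda)} .
\label{aq}
\end{equation}
Multiplying Eq.~(\ref{pitail}) by Eq.~(\ref{ML}) with $k=1$ now gives Eq.~(\ref{universal}).

\subsection{Necessity of the tail condition}

Assume only that the process is stationary and that $\pi(n)$ is regularly varying with index $-1-\lambda$, where $0<\lambda<1$. Then $\sum_{j>n}\pi(j)=\av{e^{-n\xi}}$, with $\xi=-\ln(1-e^{-W})$, is regularly varying with index $-\lambda$. By the Tauberian theorem for Laplace transforms~\cite{Feller}, $\Prob[\xi\le x]$ is regularly varying with index $\lambda$ as $x\to0$. In terms of $T(y)=\Prob[W\ge y]$, this reads
\begin{equation}
T(y+t)/T(y)\to e^{-\lambda t}.
\label{T}
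\end{equation}
In particular $\varphi$ is unbounded.

Let $S(y)=\Prob[Y>y]$. Equation~(\ref{q}) says that $(e^yS)'=e^yT$. Since $\lambda<1$, integration gives $S(y)\simeq T(y)/(1-\lambda)$. On the other hand, the monotonicity of $\varphi$ gives
\begin{equation}
T(\varphi(y)+\eta)\le S(y)\le T(\varphi(y))\qquad\text{for every }\eta>0,
\end{equation}
so $S(y)\simeq T(\varphi(y))$. Hence $T(y)/T(y-d(y))\to1-\lambda$. As $T$ is monotone, Eq.~(\ref{T}) forces $d(y)\to-\ln(1-\lambda)/\lambda$. This completes item 4.

\subsection{The criterion for linear growth}

For any $F$, set $V(y)=e^{-y}[1+m(y)]$. Equation~(\ref{a}) gives $V'=-e^{-y}m(\varphi(y))$, so $V$ decreases from $1$ to a limit $V_\infty\ge0$. Also
\begin{equation}
V_\infty\int_0^ye^{-d(u)}du\le\int_0^\infty e^{-u}[1+m(\varphi(u))]\,du\le2 .
\end{equation}
If $J=\infty$, this forces $V_\infty=0$. Taking $z=1-1/N$ in Eq.~(\ref{mubound}), we get $z^N\av{M_N}\le\mu\le2V(L)/\epsilon=o(N)$. Thus $A_1=0$.

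If $J<\infty$, then $e^{-d(y)}=\int_y^\infty e^{\varphi(y)-u}du\le\int_y^\infty e^{-d(u)}du\to0$. So $\kappa=\infty$, and item 3 gives $\av{M_N}\simeq a(\ln N)\simeq NV(\ln N)$. It remains to show that $V_\infty>0$.

Suppose instead that $V_\infty=0$, so that $V(y)=\int_y^\infty e^{-u}m(\varphi(u))\,du$. Split this integral according to whether $\varphi(u)>y$ or not, and divide by $V(y)$:
\begin{equation}
1\le\int_y^\infty e^{-d(u)}du+\int_0^\infty e^{-t}\min\Big\{1,\frac{m(\varphi(y+t))}{m(y)}\Big\}dt .
\end{equation}
The first term tends to zero. So does the second, because $\varphi(y+t)-y\to-\infty$ for fixed $t$, while $m(y-\tau)/m(y)\to e^{-\tau}$. This is a contradiction, so $A_1=V_\infty>0$.

Finally, the derivative of Eq.~(\ref{exact}) at $s=1$ gives $(1-z)^2\sum_Nz^N\av{M_N}=\sum_j(-1)^{j-1}jZ_j(\epsilon)$. Since $Z_j\le J^j/j!$, we may let $\epsilon\to0$ term by term. This proves item 5.

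\section{The logarithmic phase and the critical point}
\label{sec:sub}

In this section $\epsilon=0$ and $L=\ln N$. The largest of $y_1,\dots,y_N$ is $L+O(1)$ in probability, which allows us to replace $M_N$ by $K(L)$. Writing $\|Z\|_k=\av{|Z|^k}^{1/k}$, Appendix~\ref{app:transfer} shows that for every $k\ge1$
\begin{equation}
\|M_N-K(L)\|_k=\begin{cases}O(1),&\kappa<1,\\ o(m(L)),&\kappa=1.\end{cases}
\label{transfer}
\end{equation}

\subsection{The case $\kappa<1$}
\label{sec:gauss}

Put $s=e^\theta$ and $\chi=-D'/D$. Then $\ln\av{e^{\theta K(y)}}=\int_0^y\chi$, and Eq.~(\ref{D}) becomes
\begin{equation}
1+\chi(y)=\exp\Big(\theta+\int_{\varphi(y)}^y\chi\Big).
\end{equation}
Expand $\chi=\sum_{k\ge1}\chi_k\theta^k/k!$, so that $\int_0^y\chi_k$ is the $k$-th cumulant of $K(y)$. We find $\chi_1=a$ and $\cL\chi_2=a^2$. In general, $\cL\chi_k$ is a polynomial in the integrals $\int_{\varphi(y)}^y\chi_j$ with $j<k$.

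If $\cL g$ is bounded, then $|g(y)|\le C+\kappa'\sup_{[0,y]}|g|$ for large $y$, with some $\kappa'<1$. So $g$ is bounded. If moreover $\cL g\to\sigma$, taking upper and lower limits gives $g\to\sigma/(1-\kappa)$.

By induction all the $\chi_k$ are bounded, with $\chi_1\to(1-\kappa)^{-1}$ and $\chi_2\to(1-\kappa)^{-3}$. Every cumulant of $K(L)$ is thus $O(L)$, and the variance is $\simeq L/(1-\kappa)^3$. After standardization, the cumulants of order $k\ge3$ tend to zero. With Eq.~(\ref{transfer}), this proves item 1.

\subsection{The case $\kappa=1$}

Under the hypothesis of item 2, a Taylor expansion gives, for every real $r$,
\begin{equation}
\cL y^r=y^r(1-d)+\tfrac r2\,d^2y^{r-1}+O(y^{r-2})=y^{r-1}\Big[\frac{\nu-1+r}2+o(1)\Big].
\label{power}
\end{equation}

Let $\nu>0$ and $p\ge0$. We claim that
\begin{equation}
\cL g\simeq y^p\quad\Longrightarrow\quad g\simeq\frac{2\,y^{p+1}}{\nu+p}.
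\label{powerlemma}
\end{equation}
Indeed, fix $r\in(1-\nu,1)$ and $\eta>0$, and set $g_\pm=[2/(\nu+p)\pm\eta]\,y^{p+1}\pm by^r$. By Eq.~(\ref{power}), $\cL g_-\le\cL g\le\cL g_+$ beyond some $y_0$ that does not depend on $b\ge0$. For large $b$ we also have $g_-\le g\le g_+$ on $[y_0-2,y_0]$. The comparison principle extends these inequalities to all $y\ge y_0$, which proves the claim.

Applying Eq.~(\ref{powerlemma}) to Eq.~(\ref{Dk}) with $p=2k-2$ gives, by induction,
\begin{equation}
\frac{D_k(L)}{L^{2k}}\to\prod_{j=1}^k\frac1{j(\nu+2j-2)}=\frac{\Gamma(\nu/2)}{2^k\,k!\,\Gamma(k+\nu/2)} .
\end{equation}
These are the coefficients in Eq.~(\ref{bessel}). All moments of $K(L)/L^2$ therefore converge to those of $\mathcal T_\nu$. They determine the law, since Eq.~(\ref{bessel}) is analytic at $\theta=0$.

For $\nu\le0$, Appendix~\ref{app:crit} shows that $m$ is regularly varying with index $2-\nu$ and that $D_2/m^2\to0$. Equation~(\ref{expcrit}) then gives the exponential law for $K(L)/m(L)$. In both cases Eq.~(\ref{transfer}) carries the result over to $M_N$, which proves item 2.

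\section{Particular distributions}
\label{sec:examples}

\subsection{Exponential case}

For $f(x)=e^{-x}$ and $c>1$ one has $q(y)=\lambda e^{-\lambda y}$~\cite{SMR}. Equations~(\ref{ML}) and~(\ref{aq}), with $\kappa=c$, give the amplitude as an explicit product:
\begin{equation}
\av{M_N}\simeq\frac{\Gamma(1-\lambda)}{\lambda\,[1-c(1-\lambda)]}\,\frac{B(0)}{B(\lambda)}\;N^\lambda .
\end{equation}
In Ref.~\cite{SMR} this constant was determined by matching series expansions.

We can also resolve the transition itself. Let $c=1+u/L$, with $L=\ln N$ and $u$ fixed. This scaling variable was identified for the mean in Ref.~\cite{PSNK}, where it was confirmed by a data collapse. For $\epsilon=0$ and $0<s<1$, Eq.~(\ref{D}) is a renewal equation for $D'$, with source $1-s$ and positive kernel $(1-s)+s\,1_{[0,c]}$. Summing its geometric series gives
\begin{equation}
\int_0^\infty e^{-py}D'(y)\,dy=\frac{1-s}{p-1+se^{-cp}}
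\end{equation}
whenever $p$ and the denominator are positive.

Take $s=e^{-\theta/L^2}$ and $p=r/L$, with $\theta>0$ and $r$ large. The right side tends to $2\theta/(r^2-2ur-2\theta)$. This is the Laplace transform of $(2\theta/\omega)\,e^{ux}\sinh\omega x$, where $\omega=\sqrt{u^2+2\theta}$. The continuity theorem for Laplace transforms of positive measures~\cite{Feller} then gives $D(xL)\to e^{ux}[\cosh\omega x-(u/\omega)\sinh\omega x]$.

For every $\eta>0$, the inequalities $K((1-\eta)L)\le M_N\le K((1+\eta)L)$ hold with probability tending to one. We thus obtain the full crossover law,
\begin{equation}
\lim_{N\to\infty}\av{e^{-\theta M_N/\ln^2N}}=\frac{e^{-u}}{\cosh\omega-(u/\omega)\sinh\omega}.
\end{equation}
At $c=1$ it reduces to $1/\cosh\sqrt{2\theta}$, in agreement with Eq.~(\ref{bessel}) for $\nu=1$.

\subsection{Gamma distributions}

Suppose that $1<\kappa<\infty$ and that $\delta(y)=\sup_{y-2\kappa\le u\le y}|d(u)-d(y)|$ is integrable at infinity. The slowly varying factors can then be made explicit. Take $g(y)=\exp\int^y\lambda(d(u))\,du$ for large $y$. Equation~(\ref{lambda}) gives $\cL g=O(\delta g)$. By Eq.~(\ref{pair}), the logarithmic derivative of $\int_0^yq\,\cL g$ is $O(\delta)$, so $gq$ has a finite positive limit. With Eq.~(\ref{aq}), this yields
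\begin{equation}
\av{M_N}\simeq{\rm const}\times\exp\int^{\ln N}\lambda(d(y))\,dy .
\end{equation}

For $f(x)\propto x^{\beta-1}e^{-x}$ one has $d(y)=c-(\beta-1)c/y+O(y^{-2}\ln y)$. For $c>1$ we obtain
\begin{equation}
\av{M_N}\propto\frac{N^\lambda}{(\ln N)^{\zeta}},\qquad\pi(n)\propto\frac{(\ln n)^\zeta}{n^{1+\lambda}},\qquad
\zeta=(\beta-1)\,c\,\lambda'(c)=\frac{(\beta-1)\,c\,\lambda(1-\lambda)}{1-c(1-\lambda)} .
\end{equation}
At $c=1$, item 2 applies with $\nu=2\beta-1$. For $\beta>1/2$ this gives $\av{M_N}\simeq\ln^2N/(2\beta-1)$. For $\beta\le1/2$ it gives $\av{M_N}=(\ln N)^{3-2\beta+o(1)}$. An algebraic prefactor in $f$ thus leaves the critical point and $\lambda$ unchanged, but it changes the critical law.

\subsection{Other distributions}
\label{sec:other}

\emph{Slower than exponential.} For $\bar F(x)=e^{-x^\gamma}$ with $\gamma<1$, one has $d(y)\simeq c\gamma\,y^{1-1/\gamma}$ and $\kappa=0$. Then $a\to1$, and Eq.~(\ref{a}) gives $a-1\simeq d$. By Eq.~(\ref{gauss}), $\av{M_N}-\ln N$ is bounded only for $\gamma<1/2$. It is $\simeq(c/2)\ln\ln N$ for $\gamma=1/2$, and $\simeq c\gamma^2(\ln N)^{2-1/\gamma}/(2\gamma-1)$ for $1/2<\gamma<1$.

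\emph{Faster than exponential.} For $\bar F(x)=x^{-x}$, $x\ge1$, the density decays faster than any exponential. However, $f(x)/\bar F(x-c)\simeq(ex)^{-c}\ln x$. By Eq.~(\ref{J}), the growth is linear for $c>1$ and sublinear for $c\le1$. This transition lies entirely within the class $\kappa=\infty$.

\emph{Uniform.} For the uniform law on $[0,1]$ with $1/2\le c\le1$, at most two rods fit. We have $Z_1(0)=c-\ln c$. Equation~(\ref{exact}) at $s=1$, $z\to1$ gives $Z_2(0)=Z_1(0)-1$. Hence $A_1=2-c+\ln c$, the value found in Ref.~\cite{SMR}.

\section{Conclusion}
\label{sec:concl}

We have solved the $c$-record process for an arbitrary continuous distribution and derived the limit laws of the number of records. We have also given necessary and sufficient conditions for an avalanche exponent between $1$ and $2$, and for a positive density of records.

The derivations use only that $\varphi$ is nondecreasing with $0\le\varphi(y)\le y$. They therefore extend to any threshold that is a nondecreasing function of the last record $R$ and does not exceed it. For example, take the threshold $(1-c)R$, $0<c<1$, and any tail $\bar F$ that is regularly varying with index $-\rho<0$. Then $\kappa=-\rho\ln(1-c)$. The transition at $c=1-e^{-1/\rho}$, found in Ref.~\cite{SMR} for the pure Pareto law, thus holds for this whole class.

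We have not classified the limit laws when $\kappa$ does not exist, or when $\kappa=1$ and $y[1-d(y)]$ has no finite limit. Equation~(\ref{exact}) remains valid in those cases. Correlated landscapes, for which the block decomposition fails, also remain open.

\appendix

\section{The ratio limits}
\label{app:ratio}

Equation~(\ref{a}) gives $a\ge1$. It also gives $a(y')\le a(y)+\int_y^{y'}a$ for $y'>y$, because $\varphi$ is nondecreasing. So $e^{-y}a(y)$ is nonincreasing and $a(y)\le e^y$. The number $\ell=\liminf a$ satisfies $\ell\ge1+\kappa\ell$, so $a\to\infty$ when $\kappa\ge1$.

Let $1\le\kappa<\infty$, take any sequence $y_n\to\infty$, and put $g_n(t)=a(y_n+t)/a(y_n)$. Then $g_n(0)=1$, $e^{-t}g_n(t)$ is nonincreasing, and
\begin{equation}
g_n(t)=\sigma_n+\int_{t-d_n(t)}^tg_n(u)\,du,
\end{equation}
where $0\le\sigma_n\to0$ and $d_n\to\kappa$ locally uniformly. For $\kappa>1$ the functions $g_n(t)=q(y_n-t)/q(y_n)$ have the same properties. Indeed, the domain of integration in Eq.~(\ref{q}) is an interval that starts at $y$ and whose length tends to $\kappa$.

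For $t\ge0$ we have $g_n(t)\le e^t$. For $t-\frac14\le t'\le t$ and $n$ large,
\begin{equation}
g_n(t)\ge\int_{t'-1/4}^{t'}g_n\ge(1-e^{-1/4})\,g_n(t').
\end{equation}
Iterating this inequality bounds $g_n$ on compact sets of negative $t$. By Helly's theorem, every subsequence has a further subsequence that converges pointwise. The limit satisfies $g(0)=1$ and $g(t)=\int_0^\kappa g(t-r)\,dr$, so it is continuous.

Deny's theorem~\cite{Deny} concerns the equation $g=g*\sigma$, where $\sigma$ is a positive measure whose support generates $\mathbb R$. It states that every nonnegative continuous solution is a mixture of the exponentials $e^{pt}$, $p$ real, with $\int e^{-pr}\sigma(dr)=1$. By Eq.~(\ref{lambda}) the only such $p$ here is $\lambda$, so $g(t)=e^{\lambda t}$. The convergence is locally uniform because $e^{-t}g_n$ is monotone.

For $\kappa=\infty$, the function $k_y(r)=e^ra(y-r)/a(y)$ is nondecreasing in $r\ge0$ and at least $1$. Equation~(\ref{a}) gives $\int_0^{d(y)}e^{-r}k_y(r)\,dr\le1$. Since $d(y)\to\infty$, this forces $k_y\to1$ locally uniformly. This completes the proof of Eq.~(\ref{ratio}).

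\section{The scaling function $\alpha(t)$}
\label{app:scaling}

\emph{Construction.} Put $p_*=\lambda+1/2$. We construct a solution of Eq.~(\ref{alpha}) such that
\begin{equation}
|\alpha(t)-e^{\lambda t}|\le Ce^{p_*t}\quad\text{for all }t,\qquad\int_{-\infty}^\infty\alpha(t)\,dt=\Omega(\kappa).
\label{alphaprop}
\end{equation}
For $\kappa=\infty$ it is $\alpha(t)=e^t/(1+e^t)^2$.

For finite $\kappa$, let $\psi(p)=p-1+e^{-\kappa p}$, so that $\psi(\lambda)=0$ and
\begin{equation}
B(p)=\psi(p+1)\prod_{j\ge1}\frac{\psi(p+j+1)}{p+j},\qquad B(p-1)=\frac{\psi(p)}p\,B(p).
\end{equation}
The function $B$ is analytic for ${\rm Re}\,p>-1$, is $O(1+|p|)$ on closed vertical strips there, and vanishes at $\lambda-1$. For $0<b<\lambda$, define
\begin{equation}
\alpha(t)=\frac1{2\pi i}\int_{b-i\infty}^{b+i\infty}e^{pt}\,\hat\alpha(p)\,dp,\qquad
\hat\alpha(p)=\frac{B(p)}{B(\lambda)}\,\frac\pi{\sin\pi(\lambda-p)} .
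\end{equation}
The integrand decays exponentially along vertical lines. In the strip $-1<{\rm Re}\,p<\lambda+1$, the only pole of $\hat\alpha$ is $p=\lambda$, with residue $-1$.

Moving the contour one unit to the left shows that $e^t\alpha(t)$ is given by the same integral with $\hat\alpha(p-1)$ in place of $\hat\alpha(p)$. The relation for $B$ gives
\begin{equation}
\hat\alpha(p)+\hat\alpha(p-1)=\frac{1-e^{-\kappa p}}p\,\hat\alpha(p),
\end{equation}
which yields Eq.~(\ref{alpha}). Moving the contour to ${\rm Re}\,p=p_*$ gives the bound in Eq.~(\ref{alphaprop}). Contours on both sides of ${\rm Re}\,p=0$ show that $\alpha$ is integrable. Fourier inversion then gives $\int\alpha=\hat\alpha(0)=\Omega(\kappa)$.

\emph{Convergence.} Consider $r(y)=\int_{\varphi(y)}^ye^{u-y}a(u)\,du/a(y)$. It satisfies $r(y)\le1-1/a(y)\le1-e^{-y}$. By Eqs.~(\ref{ratio}) and~(\ref{potter}), it tends to $\int_0^\kappa e^{-(1+\lambda)v}dv<1$. Hence $\sup r<1$, which means that $\cL(e^ya)\ge e^ya/C$.

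On the other hand, Eq.~(\ref{Dk}) gives $\cL(a-a_\epsilon)=\epsilon e^ya_\epsilon\le\epsilon e^ya$. By comparison,
\begin{equation}
0\le a(y)-a_\epsilon(y)\le a(y)\min\{1,\,C\epsilon e^y\}.
\label{close}
\end{equation}

Take any sequence $L\to\infty$. Let $\alpha_L(t)=a_\epsilon(L+t)/a(L)$ and $\Delta(t)=\limsup|\alpha_L(t)-\alpha(t)|$. Equations~(\ref{ratio}), (\ref{alphaprop}) and~(\ref{close}) give $\Delta(t)\le Ce^{p_*t}$ for all $t$. The equation for $\alpha_L$ is
\begin{equation}
(1+e^t)\,\alpha_L(t)=\frac1{a(L)}+\int_{t-d(L+t)}^t\alpha_L(u)\,du .
\end{equation}
Subtract Eq.~(\ref{alpha}) and apply Fatou's lemma, with the domination provided by Eq.~(\ref{potter}). This gives $\Delta(t)\le\int_{t-\kappa}^t\Delta$. Each use of this inequality multiplies the constant in $\Delta\le Ce^{p_*t}$ by $\int_0^\kappa e^{-p_*v}dv<1$. Hence $\Delta=0$.

\section{From $K(L)$ to $M_N$}
\label{app:transfer}

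Let $H=\max_{i\le N}y_i$, and set $K(y)=0$ for $y\le0$. If $H\le y$ then $M_N\le K(y)$, and if $H>y$ then $M_N\ge K(y)$. With $\Delta_j=K(L+j+1)-K(L+j)$, it follows that
\begin{equation}
|M_N-K(L)|\le\sum_{j\ge0}1_{H>L+j}\,\Delta_j+\sum_{j<0}1_{H\le L+j+1}\,\Delta_j .
\end{equation}
The $j$-th event has probability at most $e^{-|j|}$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\|M_N-K(L)\|_k\le\sum_je^{-|j|/2k}\,\|\Delta_j\|_{2k}.
\label{sumj}
\end{equation}

Let $\kappa<1$. The first entry above $y$ is always a record, and its value is independent of the past. So $K$ has independent increments, and the cumulants of $\Delta_j$ are integrals of the functions $\chi_k$ over intervals of length at most $1$. These functions are bounded (Sec.~\ref{sec:gauss}), so the sum~(\ref{sumj}) is $O(1)$.

Let $\kappa=1$, so that $m(y+1)/m(y)\to1$. By Eq.~(\ref{mombound}),
\begin{equation}
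\|\Delta_j\|_{2k}\le\|K(L+j+1)\|_{2k}\le C_{k,\eta}\,e^{\eta|j|}\,m(L)
\end{equation}
for every $k$ and every $\eta>0$. For fixed $j$, the nonnegative variable $\Delta_j/m(L)$ has bounded moments of all orders, and its mean tends to zero. All its moments therefore tend to zero. Dominated convergence in Eq.~(\ref{sumj}) completes the proof of Eq.~(\ref{transfer}).

\section{The critical case with $\nu\le0$}
\label{app:crit}

First, $a(y)/y\to\infty$. Indeed, for any $\nu'>0$, replacing $d(y)$ at large $y$ by the smaller value $1-(\nu'-1)/(2y)$ can only decrease $a$. Equation~(\ref{powerlemma}) then gives $\liminf a(y)/y\ge2/\nu'$.

Next fix $r_-<1-\nu<r_+$ and $0<\eta<1$, and set $g_\pm(y)=(1\pm\eta)\,a(y_1)\,(y/y_1)^{r_\pm}$. For large $y_1$, Eq.~(\ref{ratio}) with $\lambda=0$ gives $g_-\le a\le g_+$ on $[y_1-2,y_1]$. Since $r_+>1$, Eq.~(\ref{power}) gives, for $y\ge y_1$,
\begin{equation}
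\cL g_-\le0,\qquad\cL g_+\ge\frac{a(y_1)}{Cy_1}\ge1 .
\end{equation}
By comparison, $g_-\le a\le g_+$ for all $y\ge y_1$. So $a$ is regularly varying with index $1-\nu$. Consequently $m$ is regularly varying with index $2-\nu$, and $m(L)/L^2\to\infty$.

Finally, on $[0,L]$ the source of $D_2'$ is at most $m(\eta L)+m(L)\,1_{y\ge\eta L}$. The solution of $\cL g=1_{y\ge\eta L}$ vanishes below $\eta L$. By Eq.~(\ref{power}) and comparison, it is at most $C(\eta L)^{1-r_+}y^{r_+}$ above $\eta L$. Its integral up to $L$ is thus at most $C_\eta L^2$, and
\begin{equation}
\frac{D_2(L)}{m(L)^2}\le\frac{m(\eta L)+C_\eta L^2}{m(L)}\longrightarrow\eta^{2-\nu}.
\end{equation}
Letting $\eta\to0$ gives $D_2/m^2\to0$.

\end{document}
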